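\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prob}[thr]{Problem}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{obs}[thr]{Observation}
\newtheorem{claim}[thr]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}

\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\R{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\rank{\operatorname{rank}}

\begin{document}

\title[The rank of almost every tensor over a finite field]{The rank of almost every tensor \\ over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

How many multiplications does it take to evaluate a typical system of $n$ bilinear forms in two sets of $n$ variables? The system has $n^3$ coefficients, and a bilinear algorithm with $r$ multiplications is described by $3nr$ constants, so one cannot expect to do better than $n^2/3$. In 1978, Howell~\cite{Howell} proved that the hardest systems need at least $n^2/3$ and at most about $3n^2/4$ multiplications over any field. For algebraically closed fields, the typical case was settled by Strassen~\cite{Strassen} in 1983 and Lickteig~\cite{Lickteig} in 1985, and the count of constants turned out to give the right answer. Their proofs compute tangent spaces, and the algorithms they provide have constants in an extension of the field of coefficients. Over a fixed finite field, including the field of two elements, the leading term of the typical complexity appears to have remained unknown.

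A system of $a$ bilinear forms in $b$ and $c$ variables over a field $\F$ is the same as an $a\times b\times c$ \textit{tensor}, an element of $\F^a\otimes\F^b\otimes\F^c$. The least number of multiplications in a bilinear algorithm for it is the \textit{rank} of this tensor, that is, the least $r$ for which it has the form
$$x_1\otimes y_1\otimes z_1+\ldots+x_r\otimes y_r\otimes z_r$$
with $x_\alpha\in\F^a$, $y_\alpha\in\F^b$, $z_\alpha\in\F^c$. Lickteig's theorem says that a generic complex $n\times n\times n$ tensor has rank $\lceil n^3/(3n-2)\rceil$ if $n\neq3$. The corresponding question for finite fields is the following.

\begin{prob}\label{problem}
Let $\F$ be a fixed finite field. Is the rank of a uniformly random $n\times n\times n$ tensor over $\F$ equal to $(1/3+o(1))n^2$ with probability tending to one?
\end{prob}

Most of the work on high ranks concerns other fields. Atkinson and Stephens~\cite{AS} bounded the maximal complex rank by $n^2/2+O(n)$, and Buczy\'nski and Micha\l{}ek~\cite{BM} have recently used regular decompositions of zero to show that the maximal rank is asymptotic to the maximal border rank. Geometric results of this kind pass to finite fields whose size is large in terms of $n$. For a fixed field, however, the dimension of a fiber says little about the number of its points: the B\'ezout bound for $n^3$ cubic equations is $3^{n^3}$, which exceeds the number of all tensors over $\F_2$. The results that are specific to finite fields include exact values in small formats, see~\cite{Yang}, and the uniqueness of random symmetric decompositions studied in connection with Reed--Muller codes, see~\cite{ASW, KP}. In order three, the latter results deal with $O(n)$ summands.

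\section{Preliminaries}

We give a positive answer to Problem~\ref{problem} for every finite field. This section collects the tools and reduces the result to two claims.

\subsection{Notation.} We fix a field $\F$ with $q$ elements. The constants implied by $O$ depend on $q$ only. The symbol $o$ refers to $n\to\infty$, and the estimates are uniform in the sizes, ranks and subspaces involved. The \textit{slices} of an $a\times b\times c$ tensor are the $a$ matrices of size $b\times c$ obtained by fixing its first index. The \textit{density} of a set of tensors is its cardinality divided by $q^{abc}$. If $V$ is a subspace, then $X\bmod V$ is the coset of a vector $X$, and for another subspace $W$ we write $\dim(W\bmod V)=\dim(W+V)-\dim V$.

Logarithms are taken to the base $q$, and $H$ denotes the Shannon entropy, so a uniform vector in $\F^m$ has entropy $m$. We use the chain rule and submodularity of entropy freely. If $\xi$ is uniform on a finite set and $\eta$ is a function of $\xi$, then $H(\xi|\eta)$ is the expected logarithm of the size of the fiber containing $\xi$. The next fact is Markov's inequality for $-\log \Pr(\xi|\eta)$.

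\begin{obs}\label{obslist}
For any $t>0$, with probability at least $1-H(\xi|\eta)/t$ the value of $\xi$ lies in a set of at most $q^t$ elements that is determined by $\eta$.
\end{obs}

\subsection{Slices and degrees of freedom.}
Our argument has two points of contact with Shitov's counterexample~\cite{Shitov} to the direct sum conjecture. He considers tensors modulo spaces of slices, which is justified by the substitution method. We need only the easy half of it, which follows from the definition of rank.

\begin{obs}\label{obsslice}
If all slices of a tensor lie in the span of $w$ rank-one matrices, then its rank is at most $w$.
\end{obs}

In Section~3 of~\cite{Shitov}, Shitov takes a sum of about $n^2/3$ generic decomposable tensors and reduces it modulo spaces of slices that depend on the summands. He shows that almost all of its degrees of freedom survive, because the reduction involves only $O(n^2)$ free parameters. We work with entropy in place of transcendence degree, and Lemma~\ref{lemindep} below is a counting statement of a similar kind. Shitov's argument takes Lickteig's theorem as an input, whereas we have to prove its analogue, and so we will also need to work modulo a space with far more than $n^2$ parameters. That space is supplied by the entropic form of the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao. For random elements $X,Y$ of a finite abelian group, put
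$$d(X,Y)=H(X'-Y')-H(X)/2-H(Y)/2,$$
where $X',Y'$ are independent copies of $X,Y$.

\begin{thr}\label{thrPFR}\textup{(See Theorem~1.3 in~\cite{GGMT2}, and~\cite{GGMT} for $p=2$.)}
For every prime $p$, there is a constant $C_p$ with the following property. If $X,Y$ are random elements of a finite vector space over $\F_p$, then there is an additive subgroup $\Gamma$ such that $d(X,X_\Gamma)\leqslant C_p\, d(X,Y)$, where $X_\Gamma$ is uniform on $\Gamma$.
\end{thr}

We have $d(X,X_\Gamma)=H(X\bmod\Gamma)+(\log|\Gamma|-H(X))/2$, and we also have $H(X)\leqslant H(X\bmod\Gamma)+\log|\Gamma|$. Hence
\begin{equation}\label{eqPFR}
H(X\bmod \Gamma)\leqslant 2d(X,X_\Gamma),\qquad \log|\Gamma|\leqslant H(X)+2d(X,X_\Gamma).
\end{equation}

\subsection{The main result and the plan of its proof.}
We treat all formats at once and denote the largest size by $n$. The case $b=c=n$ solves Problem~\ref{problem}.

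\begin{thr}\label{thrmain}
For every finite field $\F$ and every $\varepsilon>0$, there is $\delta>0$ such that the following holds for all sufficiently large $n$ and all $b,c\leqslant n$. Outside a set of density at most $q^{-\delta n^3}$, every $n\times b\times c$ tensor $T$ over $\F$ satisfies
$$\left|\rank T-\frac{nbc}{n+b+c}\right|\leqslant\varepsilon n^2.$$
\end{thr}

This also lowers the constant $3/4$ in Howell's bound on the maximal rank.

\begin{cor}\label{cormax}
Over a fixed finite field, every $n\times n\times n$ tensor has rank at most $(1/2+o(1))n^2$.
\end{cor}

\begin{proof}
Fix an integer $J$ and put $h=\lceil n/J\rceil$. After adding zero slices, we cut the given tensor into tensors $T_1,\ldots,T_J$ of size $h\times n\times n$. Let $R$ be a uniform tensor of this size. Each of $R,T_1+R,\ldots,T_J+R$ is uniform, so by Theorem~\ref{thrmain} there is a choice of $R$ for which all of them have rank at most $hn/2+o(n^2)$. The rank-one matrices in these $J+1$ decompositions span all slices of the given tensor. By Observation~\ref{obsslice}, its rank is at most $(1+1/J)n^2/2+o(n^2)$, and $J$ is arbitrary.
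\end{proof}

Theorem~\ref{thrmain} is derived from two statements. The first says that any two sets that are not too small are close in rank, and the second counts the tensors of bounded rank.

\begin{claim}\label{claim1}
For every $\varepsilon>0$, there is $\delta>0$ such that the following holds for all sufficiently large $n$ and all $b,c\leqslant n$. If $\R,\Sc$ are sets of $n\times b\times c$ tensors, each of density at least $q^{-\delta n^3}$, then $\rank(R-S)\leqslant\varepsilon n^2$ for some $R\in\R$, $S\in\Sc$.
\end{claim}

\begin{claim}\label{claim2}
Let $b,c\leqslant n$ and $r\leqslant n^2$. The logarithm of the number of $n\times b\times c$ tensors of rank at most $r$ equals
$$\min\{nbc,\,r(n+b+c)\}+o(n^3).$$
\end{claim}

\begin{thr}\label{thrreduce}
Theorem~\ref{thrmain} follows from Claims~\ref{claim1} and~\ref{claim2}.
\end{thr}

\begin{proof}
Put $\rho=nbc/(n+b+c)$. There are at most $q^{r(n+b+c)}$ tensors of rank at most $r$, so those of rank below $\rho-\varepsilon n^2$ have density at most $q^{-\varepsilon n^3}$. Let $\R$ be the set of tensors of rank at most $\lceil\rho\rceil$, and let $\Sc$ be the set of tensors of rank above $\rho+\varepsilon n^2$. For large $n$, every difference $R-S$ has rank above $\varepsilon n^2/2$. The density of $\R$ is $q^{-o(n^3)}$ by Claim~\ref{claim2}, so Claim~\ref{claim1} applied to $\varepsilon/2$ shows that the density of $\Sc$ is less than $q^{-\delta n^3}$. We decrease $\delta$ to cover both exceptional sets.
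\end{proof}

Claim~\ref{claim1} is a short Fourier computation, which is given in Section~2. The main work is the proof of Claim~\ref{claim2} in Section~3.

\section{The proof of Claim~\ref{claim1}}

We fix a non-trivial additive character $\chi$ of $\F$. For a real function $\sigma$ on a space of matrices or tensors, we write $\widehat\sigma(G)=\sum_X\sigma(X)\chi(\langle G,X\rangle)$, where $\langle G,X\rangle$ is the entrywise scalar product. We are going to construct a function supported on tensors of small rank whose non-trivial Fourier coefficients are all very small. For matrices, we use the standard device of applying a polynomial to a random walk; the relevant harmonic analysis goes back to Delsarte~\cite{Delsarte}.

\begin{lem}\label{lemnu}
For every integer $t\geqslant1$, there is a real function $\nu$ supported on the $b\times c$ matrices of rank at most $t$ such that $\widehat\nu(0)=1$ and $|\widehat\nu(G)|\leqslant4q^{-t^2/2}$ for $G\neq0$.
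\end{lem}

\begin{proof}
Let $\mu$ be the distribution of $y\otimes z$ for independent uniform $y\in\F^b$, $z\in\F^c$. Averaging over $y$ first, we get
\begin{equation}\label{eqbias}
\widehat\mu(G)=\Pr(Gz=0)=q^{-\rank G}.
\end{equation}
Let $P(w)=\prod_{i=1}^t(w-q^{-i})/(1-q^{-i})$ and $\nu=P(\mu)$, where the powers of $\mu$ are convolution powers. Then $\nu$ has the required support, and $\widehat\nu(G)=P(q^{-\rank G})$. This value is $1$ for $G=0$, and it is $0$ if $1\leqslant\rank G\leqslant t$. For larger ranks, its absolute value is at most $\prod_{i=1}^tq^{-i}/(1-q^{-i})$, and $\prod_{i\geqslant1}(1-2^{-i})>1/4$.
\end{proof}

\begin{proof}[The proof of Claim~\ref{claim1}.]
We may assume $\varepsilon<1$, and we put $t=\lfloor\varepsilon n/2\rfloor$. By the Gilbert--Varshamov bound, there is $\gamma>0$ depending on $q,\varepsilon$ such that, for large $n$, some subspace $Q\subset\F^n$ of dimension at most $t$ has no non-zero vector of weight below $\gamma n$ in $Q^\perp$.

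Consider the function that sends a tensor with slices $M_1,\ldots,M_n$ to the product $\nu(M_1)\cdots\nu(M_n)$, where $\nu$ is as in Lemma~\ref{lemnu}. Let $\sigma$ be its convolution with the uniform distribution on $Q\otimes\F^b\otimes\F^c$. The slices of a tensor in the latter space lie in the span of $t$ matrices, and hence of $tn$ rank-one matrices. By Observation~\ref{obsslice}, the function $\sigma$ is supported on tensors of rank at most $2tn\leqslant\varepsilon n^2$.

We have $\widehat\sigma(0)=1$, and $\widehat\sigma(G)=0$ unless $G\in Q^\perp\otimes\F^b\otimes\F^c$. A non-zero tensor in this space has at least $\gamma n$ non-zero slices. Therefore, for large $n$ and all $G\neq0$,
$$|\widehat\sigma(G)|\leqslant\lambda:=\left(4q^{-t^2/2}\right)^{\gamma n}<q^{-\delta n^3},\qquad\mbox{where }\delta=\gamma\varepsilon^2/9.$$
If $\R,\Sc$ have densities $p_1,p_2\geqslant q^{-\delta n^3}$, then Parseval's identity and the Cauchy--Schwarz inequality show that the mean value of $1_\R\cdot(\sigma*1_\Sc)$ is at least $p_1p_2-\lambda\sqrt{p_1p_2}>0$. So some difference $R-S$ lies in the support of $\sigma$.
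\end{proof}

\section{The proof of Claim~\ref{claim2}}

We will study a sum $T$ of random decomposable tensors and try to predict one more slice of it. If this slice is almost uniform given $T$, then $T$ has almost full entropy. Otherwise, $T$ determines a proper subspace $U$ that almost contains the matrices $y_\alpha\otimes z_\alpha$, and we will use $U$ to recover the summands of $T$ up to $q^{o(n^3)}$ choices. In both cases, $T$ takes as many values as required.

Throughout the section, $n$ is large, and $k$ is the least power of two with $k\geqslant n^{1/3}$. Our first lemma says that the $O(n^2)$ parameters of a pair of subspaces are too few to create many dependencies among random rank-one matrices.

\begin{lem}\label{lemindep}
Let $B,C$ be spaces of dimension at most $2n$, let $s\leqslant2n^2$, and let $y_1,\ldots,y_s\in B$ and $z_1,\ldots,z_s\in C$ be independent and uniform. With probability $1-o(1)$, the following holds for all subspaces $B_0\subset B$, $C_0\subset C$ simultaneously. The images of the $y_\alpha\otimes z_\alpha$ in $(B/B_0)\otimes(C/C_0)$ span a space of dimension at least
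$$\min\{s,\,\dim(B/B_0)\dim(C/C_0)\}-o(n^2).$$
\end{lem}

\begin{proof}
Put $g=\lceil n^{7/4}\rceil$ and $t=\lfloor g/(5n)\rfloor$, and fix $B_0,C_0$. Let $L$ be a subspace of codimension at least $g$ in $(B/B_0)\otimes(C/C_0)$. By~\eqref{eqbias}, the image of $y_\alpha\otimes z_\alpha$ falls into $L$ with probability equal to the mean of $q^{-\rank G}$ over $G\in L^\perp$. At most $q^{4nt}$ matrices have rank at most $t$, so this probability is at most $q^{-t}+q^{4nt-g}\leqslant2q^{-t}$.

Call $\alpha$ \textit{wasted} if the span of the previous images has codimension at least $g$ and contains the $\alpha$th image. The probability of having $g$ wasted indices is at most $2^s(2q^{-t})^g$. Since $tg$ is of order $n^{5/2}$ and there are $q^{O(n^2)}$ pairs $(B_0,C_0)$, with probability $1-o(1)$ every pair has fewer than $g$ wasted indices. This gives the assertion with the error term $g$.
\end{proof}

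The next lemma will replace the union bound when a subspace has too many parameters. It is an instance of the triangular criterion of the polynomial method.

\begin{lem}\label{lemisol}
Let $X_1,\ldots,X_m$ lie in one coset of a space $U$ with $\dim U\leqslant n^2$, and let $U_1,\ldots,U_m$ be subspaces of codimension at most $h$ in $U$. Suppose that, for every $i$, at most $\Delta$ indices $j$ satisfy $X_j-X_i\in U_i$. Then $m\leqslant\Delta\,(n^2+1)^{(q-1)h}$.
\end{lem}

\begin{proof}
Select an index $i$, discard all $j$ with $X_j\in X_i+U_i$, and repeat until nothing is left. At least $m/\Delta$ indices get selected. The indicator function of $X_i+U_i$ equals $1$ at $X_i$ and vanishes at the points selected later, so the selected indicators are linearly independent. Each of them is a product of at most $h$ factors $1-f^{q-1}$, where $f$ is an affine function on the given coset. It remains to count the monomials of degree at most $(q-1)h$ in $n^2$ variables.
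\end{proof}

From now on, $B$ and $C$ have dimension at most $n$, and $0<\theta\leqslant n$. We are going to show that a random matrix of rank $k$ is almost determined by its coset modulo a fixed subspace of $B\otimes C$. This fails if the subspace contains
$$[B',C']:=B'\otimes C+B\otimes C'$$
for a large $B'\subset B$ or $C'\subset C$, so we first separate such parts.

\begin{defn}\label{defker}
A subspace $V\subset B\otimes C$ is $\theta$-\textit{reduced} if all subspaces $B'\subset B$, $C'\subset C$ satisfy $\dim([B',C']\bmod V)\geqslant\theta(\dim B'+\dim C')$. A $\theta$-\textit{kernel} of a subspace $U\subset B\otimes C$ is a pair of subspaces $(B_0,C_0)$ that maximizes
$$\theta(\dim B_0+\dim C_0)-\dim([B_0,C_0]\bmod U).$$
\end{defn}

\begin{obs}\label{obsker}
If $(B_0,C_0)$ is a $\theta$-kernel of $U$, then

\noindent (1) $\dim([B_0,C_0]\bmod U)\leqslant2\theta n$;

\noindent (2) for all subspaces $B',C'$, we have
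$$\theta\left(\dim(B'\bmod B_0)+\dim(C'\bmod C_0)\right)\leqslant\dim\left([B',C']\bmod(U+[B_0,C_0])\right);$$

\noindent (3) the image of $U$ in $(B/B_0)\otimes(C/C_0)$ is $\theta$-reduced.
\end{obs}

\begin{proof}
Compare $(B_0,C_0)$ with $(0,0)$ to get (1), and with $(B_0+B',C_0+C')$ to get (2). The item (3) restates (2).
\end{proof}

For tuples $Y\in B^j$ and $Z\in C^j$, we write $Y\circ Z=y_1\otimes z_1+\ldots+y_j\otimes z_j$. We begin with the linear problem, in which $Y$ is known.

\begin{lem}\label{lemlinear}
Let $V$ be $\theta$-reduced, let $j\leqslant\sqrt n$, and let $Y\in B^j$, $Z\in C^j$ be independent and uniform. Then
$H(Z\,|\,Y,\,Y\circ Z\bmod V)=O\left(jn^2/(\theta\log n)\right)$.
\end{lem}

\begin{proof}
The tuple $Y$ and the coset of $Y\circ Z$ determine $z_1$ modulo the space
$$K(Y)=\{z\in C:\ y_1\otimes z\in V+\operatorname{span}(y_2,\ldots,y_j)\otimes C\}.$$
Let $g(m)$ be the expected dimension of the sum of $m$ independent copies of $K(Y)$. By symmetry, the entropy in question is at most $jg(1)$. The function $g$ is non-decreasing and bounded by $n$, so some power of two $m\leqslant n^{1/4}$ satisfies $g(2m)-g(m)=O(n/\log n)$.

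Take independent copies $Y^1,\ldots,Y^m$ of $Y$, and let $L$ be the span of all their $mj$ vectors. For a vector $e$ in a fixed basis of $B$, let $Y^i_e$ be obtained from $Y^i$ by adding $e$ to its first vector, and put $D_e=K(Y^1_e)+\ldots+K(Y^m_e)$. The definition of $K$ gives
$$e\otimes D_e\subset V+L\otimes C.$$
Every $D_e$ is distributed as a sum of $m$ independent copies of $K(Y)$. Let $D$ be one more such sum, independent of all the above. Since $V$ is $\theta$-reduced,
$$\theta\dim D\leqslant\dim(B\otimes D\bmod V)\leqslant\dim(L\otimes C)+\sum_e\dim(D\bmod D_e).$$
Taking expectations, we get $\theta g(m)\leqslant n^{7/4}+n(g(2m)-g(m))=O(n^2/\log n)$. This suffices because $g(1)\leqslant g(m)$.
\end{proof}

The passage to unknown $Y$ uses a scale at which the entropy is almost additive. Arguments of this type are known for dimensions of secant varieties, see~\cite{Adl, BC}.

\begin{lem}\label{lemfiber}
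Let $V$ be $\theta$-reduced, and let $Y\in B^k$, $Z\in C^k$ be independent and uniform. Then
$H(Y,Z\,|\,Y\circ Z\bmod V)=O\left(kn^2/(\theta\log n)\right)$.
\end{lem}

\begin{proof}
Let $\varphi(j)$ be the entropy of $Y\circ Z\bmod V$ for uniform tuples of length $j$. We have $\varphi(2j)\leqslant2\varphi(j)$, so the ratio $\varphi(j)/j\in[0,2n]$ does not increase along the powers of two. Hence there is a power of two $j$ with $k\leqslant j\leqslant\sqrt n$ and
$$\eta:=2\varphi(j)-\varphi(2j)=O(jn/\log n).$$
Take independent uniform $Y_1,Y_2\in B^j$ and $Z_1,Z_2\in C^j$. Put $P_i=Y_i\circ Z_i\bmod V$ and $P=P_1+P_2$, so that $H(P_1,P_2|P)=\eta$. The substitution
$$(Y_1,Y_2,Z_1,Z_2)\mapsto(Y_1,\,Y_2-Y_1,\,Z_1+Z_2,\,Z_2)$$
preserves the uniform distribution, the tuple $Y_1$, and the value $P$. It follows that $H(Z_1+Z_2|Y_1,P)=H(Z_1|Y_1,P)$, and therefore
$$H(Z_1,Z_2|Y_1,P)\leqslant2H(Z_1|Y_1,P)\leqslant2H(Z_1|Y_1,P_1,P_2)+2\eta=2H(Z_1|Y_1,P_1)+2\eta.$$
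On the other hand,
$$H(Z_1,Z_2|Y_1,P)\geqslant H(Z_1,Z_2|Y_1,P_1,P_2)=H(Z_1|Y_1,P_1)+H(Z_2|P_2).$$
Since $H(Z_2|P_2)=H(Z_1|P_1)$, we conclude that $H(Z_1|P_1)\leqslant H(Z_1|Y_1,P_1)+2\eta$. Now Lemma~\ref{lemlinear} and its transposed version give
$$H(Y_1,Z_1|P_1)\leqslant H(Y_1|Z_1,P_1)+H(Z_1|Y_1,P_1)+2\eta=O\left(jn^2/(\theta\log n)\right).$$
The left-hand side is $j(\dim B+\dim C)-\varphi(j)$. The quantity we need to bound is $k(\dim B+\dim C)-\varphi(k)$, and $\varphi(k)/k\geqslant\varphi(j)/j$.
\end{proof}

We turn to the random tensor. Let $b,c,r$ be as in Claim~\ref{claim2}, and put $B=\F^b$, $C=\F^c$. For all positive integers $\alpha,i$, we choose $y_\alpha\in B$, $z_\alpha\in C$, $x_\alpha(i)\in\F$ independently and uniformly. Let $T(a,s)$ be the tensor with slices $M^s_1,\ldots,M^s_a$, where
$$M^s_i=\sum_{\alpha=1}^sx_\alpha(i)\,y_\alpha\otimes z_\alpha,\qquad\mbox{and let}\qquad u(a,s)=H\left(M^s_{a+1}\,|\,T(a,s)\right).$$
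We have $0\leqslant u(a,s)\leqslant bc$. The function $u$ is non-increasing in $a$ because the slices are exchangeable. It is non-decreasing in $s$, as one sees by conditioning on the last summand.

The difference of two new slices is distributed as a new slice, and this allows us to apply Theorem~\ref{thrPFR}. A related use of that theorem together with symmetry appears in the work~\cite{ASSV} on Reed--Muller codes.

\begin{lem}\label{lemhull}
Let $a\geqslant1$, $T=T(a,s)$, $M=M^s_{a+1}$, and $e=u(a-1,s)-u(a,s)$. There is an $\F$-linear subspace $U\subset B\otimes C$, depending on $T$ only, such that
$$H(M\bmod U\,|\,T)=O(e),\qquad\E\dim U\leqslant u(a,s)+O(e).$$
\end{lem}

\begin{proof}
We start with the computation behind the entropic Balog--Szemer\'edi--Gowers lemma, see~\cite{Tao} and the appendix of~\cite{GGMT}. Write $T=(S,N)$ with $S=T(a-1,s)$ and $N=M^s_a$, and put $v=u(a-1,s)$. Let $\widetilde M$ be a copy of $M$ that is conditionally independent of $M$ given $T$, and let $\Xi=M+\widetilde M-N$. Given $S$, each of the matrices $N$, $M$, $\widetilde M$, $N-M$, $N-\widetilde M$ has conditional entropy $v$. So both $H(\Xi,M|S)$ and $H(\Xi,\widetilde M|S)$ are at most $2v$, while
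$$H(\Xi,M,\widetilde M|S)=H(N,M,\widetilde M|S)=v+2(v-e).$$
Submodularity yields $H(\Xi|S)\leqslant4v-(3v-2e)=v+2e$. Consequently,
$$H(M+\widetilde M|T)-H(M|T)\leqslant(v+2e)-(v-e)=3e.$$

For a value $\tau$ of $T$, let $M_\tau$ have the distribution of $M$ conditioned on $T=\tau$. We have shown that the mean of $d(M_\tau,-M_\tau)$ is at most $3e$. By Theorem~\ref{thrPFR} and~\eqref{eqPFR}, there is an additive subgroup $\Gamma$ depending on $T$ with $H(M\bmod\Gamma|T)=O(e)$ and $\E\log|\Gamma|\leqslant u(a,s)+O(e)$. Let $U$ be the intersection of the groups $\lambda\Gamma$ over all non-zero $\lambda\in\F$. This is an $\F$-linear subspace of $\Gamma$. Since $\lambda^{-1}M_\tau$ is distributed as $M_\tau$, we have $H(M\bmod U|T)\leqslant(q-1)H(M\bmod\Gamma|T)$.
\end{proof}

Now we choose $a$ and $s$. Put $\ell=\lceil n^{3/4}\rceil$, let $a$ run over $n+1,\ldots,n+\ell$, and let $s$ run over $r+k,r+2k,\ldots,r+\ell k$. The three differences
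\begin{equation}\label{eqdiff}
u(a-1,s)-u(a,s),\quad u(a-1,s-k)-u(a,s-k),\quad u(a,s)-u(a,s-k)
\end{equation}
are non-negative, and by telescoping each of them has mean at most $n^2/\ell$. \textit{For the rest of the section, we fix $a,s$ for which all three are at most $3n^{5/4}$.} Note that $n\leqslant a\leqslant2n$ and $k\leqslant s\leqslant2n^2$.

We write $x_\alpha$ for the vector $(x_\alpha(1),\ldots,x_\alpha(a))$, and we call the collection of all $x_\alpha,y_\alpha,z_\alpha$ with $\alpha\leqslant s$ a \textit{sample}. Put $T=T(a,s)$ and $T'=T(a,s-k)$, and let $U$ and $U'$ be the subspaces assigned to these tensors by Lemma~\ref{lemhull}. Let $W$ be the span of $y_1\otimes z_1,\ldots,y_s\otimes z_s$. Finally, let $Y\in B^k$ and $Z\in C^k$ consist of the $y_\alpha$ and $z_\alpha$ with $s-k<\alpha\leqslant s$, and put $X=Y\circ Z$. The pair $(Y,Z)$ is independent of $T'$ and $U'$.

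\begin{lem}\label{lemstable}
Each of the quantities $H(X\bmod U\,|\,T)$, $\E\dim(W\bmod U)$, $\E\dim(U\bmod U')$, $\E\dim(U'\bmod U)$ is $O(n^{5/4})$.
\end{lem}

\begin{proof}
Let $M=M^s_{a+1}$ and $M'=M^{s-k}_{a+1}$. Given the sample, $M$ is uniform on $W$, so $\E\dim(W\bmod U)\leqslant H(M\bmod U|T)=O(n^{5/4})$.

For $\xi\in\F^s$, write $M[\xi]=\sum_\alpha\xi_\alpha\,y_\alpha\otimes z_\alpha$. Let $\xi$ be any random vector, and let $\zeta\in\F^s$ be uniform and independent of $\xi$ and the sample. Both $M[\xi+\zeta]$ and $M[\zeta]$ have the same joint distribution with $T$ as $M$ has, and their difference is $M[\xi]$. Hence $H(M[\xi]\bmod U|T)\leqslant2H(M\bmod U|T)=O(n^{5/4})$. This applies to the matrices $X$ and $M'$.

The tensor $T-T'$ is independent of $(M',T')$, and the cosets of $M'$ modulo $U$ and $U'$ determine it modulo $U\cap U'$. Therefore,
$$u(a,s-k)=H(M'|T,T')\leqslant H(M'\bmod U|T)+H(M'\bmod U'|T')+\E\dim(U\cap U'),$$
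so $\E\dim(U\cap U')\geqslant u(a,s-k)-O(n^{5/4})$. By Lemma~\ref{lemhull} and the bounds on~\eqref{eqdiff}, both $\E\dim U$ and $\E\dim U'$ are at most $u(a,s-k)+O(n^{5/4})$.
\end{proof}

Put $\theta_0=n/(\log n)^{1/4}$, and choose a $\theta_0$-kernel $(B_0,C_0)$ of $U$ as a function of $T$. A bar will denote the image in $B/B_0$ or $C/C_0$. The following is the central step of the proof.

\begin{prop}\label{proprecover}
We have $H(\overline y_1,\ldots,\overline y_s,\overline z_1,\ldots,\overline z_s\,|\,T)=o(n^3)$.
\end{prop}

\begin{proof}
A permutation of the $s$ summands preserves the distribution of the sample and does not change $T,B_0,C_0$. The indices can be covered by $\lceil s/k\rceil$ sets of size $k$, so it is enough to prove that $H(\overline Y,\overline Z|T)=o(kn)$.

Put $\theta_1=n/(\log n)^{1/2}$, and choose a $\theta_1$-kernel $(B_1,C_1)$ of $U'$ as a function of $T'$. Let $\Delta$ be the number of pairs in $(B/B_1)^k\times(C/C_1)^k$ whose product under $\circ$ is congruent to $X$ modulo $U'+[B_1,C_1]$. Given $T'$, the images of $Y$ and $Z$ in these quotients are independent and uniform. So Observation~\ref{obsker}(3) and Lemma~\ref{lemfiber} show that $\E\log\Delta=O(kn/(\log n)^{1/2})$. We call a sample \textit{regular} if
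$$\log\Delta\leqslant kn/(\log n)^{1/4},\qquad\dim(U\bmod U')\leqslant n^{1.3},\qquad\dim(U'\bmod U)\leqslant n^{1.3}.$$
By Lemma~\ref{lemstable} and Markov's inequality, this happens with probability $1-o(1)$.

Consider a regular sample. Observation~\ref{obsker}(1) applied to $U'$ shows that $\dim([B_1,C_1]\bmod U)\leqslant2\theta_1n+n^{1.3}$. Then Observation~\ref{obsker}(2) applied to $U$ gives
$$\dim(B_1\bmod B_0)+\dim(C_1\bmod C_0)\leqslant(2\theta_1n+n^{1.3})/\theta_0=o(n).$$
Thus every coset of $B_1^k\times C_1^k$ meets at most $q^{o(kn)}$ cosets of $B_0^k\times C_0^k$. Together with the bound on $\Delta$, this proves the following property of regular samples.

\smallskip

\noindent ($*$) The pairs $(\widetilde Y,\widetilde Z)\in B^k\times C^k$ with $\widetilde Y\circ\widetilde Z-X\in U'$ lie in at most $q^{o(kn)}$ cosets of $B_0^k\times C_0^k$.

\smallskip

Now fix the values of $T$ and of $X\bmod U$, which also fixes $U,B_0,C_0$. Suppose that the regular samples with these values give $m$ different pairs $(\overline Y,\overline Z)$, and pick one such sample for every pair. Let $X_i$ and $U_i'$ be the values of $X$ and $U'$ at the $i$th of them. The matrices $X_i$ lie in one coset of $U$, and the spaces $U_i=U\cap U_i'$ have codimension at most $n^{1.3}$ in $U$. By ($*$), for every $i$ there are at most $q^{o(kn)}$ indices $j$ with $X_j-X_i\in U_i$. Lemma~\ref{lemisol} now gives
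$$\log m\leqslant o(kn)+O(n^{1.3}\log n)=o(kn),$$
because $kn\geqslant n^{4/3}$. To describe $(\overline Y,\overline Z)$ given $T$, we first reveal $X\bmod U$ and whether the sample is regular. This shows that
$$H(\overline Y,\overline Z|T)\leqslant H(X\bmod U|T)+1+o(kn)+2kn\Pr(\mbox{the sample is not regular}),$$
and the right-hand side is $o(kn)$ by Lemma~\ref{lemstable}.
\end{proof}

\begin{proof}[The proof of Claim~\ref{claim2}.]
Let $\mathcal N(a,s)$ be the number of $a\times b\times c$ tensors of rank at most $s$. The bound $\log \mathcal N(n,r)\leqslant\min\{nbc,r(n+b+c)\}$ is clear. Also,
$$\log \mathcal N(a,s)\leqslant\log \mathcal N(n,r)+(a-n)bc+(s-r)(n+b+c)=\log \mathcal N(n,r)+o(n^3),$$
so it remains to bound $\mathcal N(a,s)$ from below. Fix $\varepsilon>0$. If $u(a,s)\geqslant bc-2\varepsilon n^2$, then the chain rule and the monotonicity of $u$ give
\begin{equation}\label{eqcase1}
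\log \mathcal N(a,s)\geqslant H(T)\geqslant n\,u(a,s)\geqslant nbc-2\varepsilon n^3.
\end{equation}

Otherwise, Lemma~\ref{lemhull} shows that the codimension of $U$ has mean at least $2\varepsilon n^2-o(n^2)$. It never exceeds $n^2$, so it is at least $\varepsilon n^2$ with probability at least $\varepsilon-o(1)$. We call a sample \textit{good} if

\noindent (1) $U$ has codimension at least $\varepsilon n^2$, and $\dim(W\bmod U)\leqslant n^{1.3}$;

\noindent (2) the collection of all $\overline y_\alpha,\overline z_\alpha$ lies in the set of size $q^{o(n^3)}$ that is assigned to $T$ by Proposition~\ref{proprecover} and Observation~\ref{obslist};

\noindent (3) the conclusion of Lemma~\ref{lemindep} holds for each of the families $(y_\alpha\otimes z_\alpha)$, $(x_\alpha\otimes z_\alpha)$, $(x_\alpha\otimes y_\alpha)$.

A sample is good with probability at least $\varepsilon-o(1)$. Consider a good sample, and put $\overline b=\dim(B/B_0)$, $\overline c=\dim(C/C_0)$. By (1) and Observation~\ref{obsker}(1), the span of the $\overline y_\alpha\otimes\overline z_\alpha$ has codimension at least $\varepsilon n^2-n^{1.3}-2\theta_0n\geqslant\varepsilon n^2/2$ in $(B/B_0)\otimes(C/C_0)$. In view of (3), this forces $s\leqslant\overline b\,\overline c$. Since $a\geqslant b$ and $a\geqslant c$, we also have $s\leqslant a\overline c$ and $s\leqslant ab$. Using (3) again, we see that each of the families
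\begin{equation}\label{eqfam}
(\overline y_\alpha\otimes\overline z_\alpha),\qquad(x_\alpha\otimes\overline z_\alpha),\qquad(x_\alpha\otimes y_\alpha)
\end{equation}
spans a space of dimension $s-o(n^2)$.

Let us count the good samples with a given $T$. There are at most $q^{o(n^3)}$ choices for the $\overline y_\alpha,\overline z_\alpha$ by (2). The tensor $T$ determines the three sums
$$\sum_\alpha x_\alpha\otimes\overline y_\alpha\otimes\overline z_\alpha,\qquad\sum_\alpha x_\alpha\otimes y_\alpha\otimes\overline z_\alpha,\qquad\sum_\alpha x_\alpha\otimes y_\alpha\otimes z_\alpha.$$
We read them, in this order, as linear systems for the $x_\alpha$, for the $y_\alpha$, and for the $z_\alpha$. By the bounds on the families~\eqref{eqfam}, the kernel of each system has dimension at most $2n\cdot o(n^2)$. So at most $q^{o(n^3)}$ good samples share a value of $T$. There are at least $(\varepsilon-o(1))q^{s(a+b+c)}$ good samples in total, and hence
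\begin{equation}\label{eqcase2}
\log \mathcal N(a,s)\geqslant s(a+b+c)-o(n^3)\geqslant r(n+b+c)-o(n^3).
\end{equation}
One of~\eqref{eqcase1} and~\eqref{eqcase2} holds for every large $n$, and $\varepsilon$ is arbitrary.
\end{proof}

Both claims are now established, and Theorem~\ref{thrreduce} yields Theorem~\ref{thrmain}.

\section{Concluding remarks}

Theorem~\ref{thrmain} determines the leading term of the typical rank over every finite field. It does not determine the maximal rank, which for $n\times n\times n$ tensors now lies between $n^2/3$ and $(1/2+o(1))n^2$. The result of~\cite{BM} suggests that $1/3$ is the right constant there as well, but our argument cannot exclude an exceptional set of density $q^{-\delta n^3}$. The proof also saves only a power of $\log n$ in its error terms, and it gives no efficient way to find the decompositions.

It is natural to expect that almost every tensor of order $d$ and size $n\times\ldots\times n$ over a finite field has rank $(1/d+o(1))n^{d-1}$. The step that does not carry over to $d\geqslant4$ is Lemma~\ref{lemfiber}, whose proof uses the freedom to change a decomposition of a matrix. We have not treated symmetric tensors either. Over $\F_2$, the symmetric analogue of Claim~\ref{claim2} concerns the number of random errors that Reed--Muller codes of very high rate can tolerate, see~\cite{ASW, KP}.

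\end{document}
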